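\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Xb}{\overline X}
\newcommand{\ft}{\tilde\varphi}
\newcommand{\lt}{\tilde l}
\newcommand{\st}{\tilde\sigma}
\newcommand{\jb}{\bar\jmath}
\newcommand{\deb}{\bar\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\fo}{\mathrm{f.o.}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1:}\ }
\newcommand{\pf}{\par\medskip\noindent\emph{Proof:}\ }
\newcommand{\done}{\ Q.e.d.\par\medskip}

\begin{document}
\title[Finsler bundles of finite order]{A Short Proof of Maican's Theorems\\
on Finsler Bundles of Finite Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

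\section*{Introduction}

Griffiths \cite{griffiths} proposed to study holomorphic vector bundles on an
affine variety by imposing growth conditions at infinity. With Cornalba
\cite{CG} he showed that, if the curvature of a Hermitian bundle grows
polynomially, then its sections of finite order form an acyclic sheaf on a
compactification. Maican \cite{M} formulated this theory for Finsler metrics
and applied it to the projectivized bundle. We give shorter proofs of both of
his main results, (5.12) and (7.10) in \cite{M}.

Let $X\subset\Xb$ be a special affine variety of dimension $n$, and let
$E\to X$ be a holomorphic bundle of rank $r+1$ with a Finsler metric of order
$\lambda$. Put $\cL=\cO_{\PP(E)}(1)$. The definitions are recalled below. That
of the sheaves $\cO_\mu(E^*)$ and $\cO_{\fo}(E^*)$ involves an auxiliary metric
$g$ of finite order on $\det E$, which may be chosen arbitrarily.

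\head{Theorem 1} \emph{If $\mu\ge\lambda$ and $g$ has order $\mu$, then
\[
H^q(\Xb,\cO_\mu(E^*))=H^q(\Xb,\cO_{\fo}(E^*))=0\qquad\text{for all }q\ge1.
\]}

\head{Theorem 2} \emph{There is $\mu\ge\lambda$ such that, for every
$N>2(n+r)$, some injective holomorphic immersion $f:\PP(E)\to\PP^N$ has order
$\mu$ and satisfies $f^*\cO_{\PP^N}(1)\simeq\cL$.}
\medskip

The only earlier proofs known to us are those of \cite{M}. There, Theorem 1
rests on the Oka principle with growth for line bundles, the Ricci bound for a
Poincar\'e-type metric, a comparison of three metrics on the canonical bundle,
and a weight adapted to each form. Theorem 2 is deduced from it through
syzygies, generic projections, a category argument in a space not known to be
complete, a calculus lemma of Borel type, and Crofton's formula.

We keep the basic tool of \cite{M}, the $L^2$ theorem for $\deb$ on a complete
K\"ahler manifold, and the idea of resolving the sheaves by forms on $\PP(E)$.
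The rest is replaced by three observations.
\begin{enumerate}
\item[(I)] For a suitable volume form, the determinant of the Finsler metric
cancels exactly from the norm of a section. If sections are regarded as forms
of top degree, no metrics on the canonical bundle need comparing, and one
explicit weight solves every local problem.
\item[(II)] Being an injective immersion means that certain functions on a
manifold of pairs and tangent vectors have no common zero. A dimension count
in one Hilbert space arranges this. No sheaf cohomology is used.
\item[(III)] The growth of $f$ follows from the $L^2$ norms of its components
by one integration by parts, without passing through divisors.
\end{enumerate}

The underlying devices are not ours. The monotonicity (1.4) comes from
Demailly \cite{D82} and Ohsawa \cite{O} and is customary in $L^2$ resolutions,
see for instance \cite{SZ}. Formula (2.1) goes back to Kobayashi \cite{K}, see
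also \cite{CW}, and the transgression in (2.7) is in \cite[\S2]{FLW}. The weight
in (4.1) is that of the H\"ormander--Bombieri method \cite{B}. In (4.2) we
combine Whitney's count of secants and tangents with the induction on dimension
of \cite[\S11]{CG} and \cite[(5.23)]{M}. Identity (5.2) is a smoothed Jensen
formula. All of these are proved here.

In \S1 and \S2 we fix the setting. Theorem 1 is proved in \S3. The map of
Theorem 2 is constructed in \S4 and its growth is estimated in \S5.

\section{Preliminaries}

A \emph{special affine variety} is a complement $X=\Xb\setminus D$, where $\Xb$
is a projective manifold and $D=\sum D_i$ is a simple normal crossing divisor
with smooth ample components. As in \cite{M}, we fix an embedding
$z:X\to\C^M$ with projective closure $\Xb$, and a finite linear projection
$\pp:X\to\C^n$. Let $s_i$ be a section defining $D_i$, with $|s_i|<1$ in a
positively curved metric, and let $s=\bigotimes s_i$. Put
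\begin{gather*}
\tau=c\log|s|^{-2}-\sum\log(\log|s_i|^2)^2,\qquad
\rho=e^{\tau/2},\qquad \varphi=dd^c\tau,\\
\tau'=\log\|\pp\|^2,\qquad \psi=dd^c\tau',
\end{gather*}
where $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\deb$. The constant $c$ is taken so
large that $\varphi$ is a K\"ahler form, equivalent near $D$ to the Poincar\'e
metric \cite{CG}. Thus $\varphi$ is complete, and $\varphi\ge\varphi_0$ for some
K\"ahler form $\varphi_0$ on $\Xb$. Off $\pp^{-1}(0)$ we have $\psi\ge0$ and
$\psi^n=0$.

The letters $C$ and $a$ denote positive constants which may change from line to
line. The exponents $a$ depend only on the data fixed in \S1 and \S2. We write
$A\preceq B$ for $A\le C\rho^aB$.

By definition $C^{-1}|s|^{-c/2}\le\rho\le C|s|^{-c}$. In coordinates on $\Xb$,
the functions $z_j$, $\tau$ and their first two derivatives are bounded by powers
of $1/|s|$. Since $dd^c\rho^\lambda=\rho^\lambda(\frac\lambda2\varphi+
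\frac{\lambda^2}4d\tau\wedge d^c\tau)$, we get, for $0<\lambda\le\mu$,
\[
\|z\|\preceq1,\qquad
\tfrac\lambda2\rho^\lambda\varphi\le dd^c\rho^\lambda\preceq\varphi_0,\qquad
dd^c\rho^\lambda\le C\,dd^c\rho^\mu. \tag{1.1}
\]
Next, $1/|s|\le C(1+\|z\|)$ because $D$ lies in the hyperplane at infinity, and
$\|z\|\le C(1+\|\pp\|)^a$ because the $z_j$ are integral over $\C[\pp]$. Hence,
on $\{\tau'\ge0\}$,
\[
\rho\le Ce^{a\tau'},\qquad
\psi+d\tau'\wedge d^c\tau'=e^{-\tau'}dd^c\|\pp\|^2\preceq\varphi_0. \tag{1.2}
\]

We quote the theorem of Andreotti--Vesentini and H\"ormander \cite{AV,H}; see
\cite[Ch.~VIII, Theorem 4.5]{D}.

\head{(1.3) Theorem} \emph{Let $(Z,\omega)$ be a complete K\"ahler manifold of
dimension $m$, and $F$ a holomorphic line bundle with a smooth metric such that
$c_1(F)\ge\omega$. If $u$ is a square integrable, $\deb$-closed, $F$-valued
$(m,q)$-form with $q\ge1$, then $u=\deb u'$ for some $u'$ with
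$\|u'\|\le\|u\|$.}

\head{(1.4) Remark} The $L^2$ norm of an $(m,q)$-form does not increase when
the K\"ahler form increases, and for $q=0$ it is independent of that form.
Indeed, if $\omega'$ has eigenvalues $\gamma_j$ relative to $\omega$, then in an
$\omega$-orthonormal eigenbasis
\[
|u|^2_{\omega'}\,\omega'^m=\sum_{|J|=q}|u_J|^2
\Big(\prod_{j\in J}\gamma_j^{-1}\Big)\,\omega^m .
\]

\section{Finsler Metrics of Finite Order}

Let $\pi:Y=\PP(E)\to X$ be the bundle of lines, $m=n+r$ its dimension, and
$p:E_o\to X$ the complement of the zero-section in $E$. We omit pull-backs from
the notation. A section $\sigma$ of $E^*$ is a fiberwise linear function on $E$,
or equivalently a section $\st$ of $\cL$.

A \emph{Finsler metric} is given by its square, a smooth positive function $G$
on $E_o$ such that $G(tv)=|t|^2G(v)$ and the matrix
$G_{i\jb}=\partial^2G/\partial v^i\partial\bar v^j$ is positive definite. Here
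$v=\sum_{i=0}^r v^ie_i$ in a local holomorphic frame. It induces a metric
$\tilde h$ on $\cL$, whose Chern form $\theta$ lifts to $dd^c\log G$.

The matrix $(G_{i\jb})$ is a Hermitian metric on the vertical bundle
$\cV=p^*E\subset TE_o$. Let $\nabla$ be its Chern connection and $P(v)=v$ its
tautological section. By Euler's identities $G=\langle P,P\rangle$ and
$G_{\jb}:=\partial G/\partial\bar v^j=\langle P,e_j\rangle$. So, for a
$(1,0)$-vector $\zeta$,
\begin{gather*}
\zeta G=\langle\nabla_\zeta P,P\rangle,\qquad
\zeta G_{\jb}=\langle\nabla_\zeta P,e_j\rangle,\\
\partial\deb G(\zeta,\bar\zeta)=|\nabla_\zeta P|^2-
\langle\nabla^2_{\zeta,\bar\zeta}P,P\rangle .
\end{gather*}
The second identity gives $\nabla_VP=V$ for vertical $V$. Hence
$TE_o=\cH\oplus\cV$, where $\cH=\ker\nabla P$. For $\xi\in\cH$ the first two give
$\xi(G_{\jb}/G)=0$, so the summands are orthogonal for $\partial\deb\log G$.
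Therefore, for $\zeta=\xi+V$,
\[
\partial\deb\log G\,(\zeta,\bar\zeta)=
G^{-1}\big(|V^\perp|^2-\langle\nabla^2_{\xi,\bar\xi}P,P\rangle\big), \tag{2.1}
\]
where $V^\perp$ is the component of $V$ orthogonal to $P$. Accordingly
$\theta=\theta^\cV+\theta^\cH$ on $Y$. On each fiber $\theta$ is positive and
$\theta^r$ has mass $1$.

\head{(2.2) Definition} The Finsler metric has \emph{order} $\lambda$ if, at all
points where $G=1$ and for all $\zeta=\xi+V$ and $e\in\cV$,
\[
|\langle\nabla^2_{\zeta,\bar\zeta}\,e,e\rangle|\le
C\rho^\lambda\big(|p_*\xi|_\varphi^2+|V|^2\big)|e|^2 .
\]
In \cite{M} this is required on all of $E_o$, which is more restrictive, cf.\
(5.3). Orders are upper bounds, and we take $\lambda>0$, as the definition of
$\ft$ in \cite{M} requires.
\medskip

With $e=P$ and $V=0$ we obtain
\[
|\theta^\cH|\le C\rho^\lambda\varphi. \tag{2.3}
\]
By (1.1) we may fix $\kappa_0$ so large that
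$\ft=\theta+\kappa_0\,dd^c\rho^\lambda$ satisfies
\[
\ft=\theta^\cV+\ft^\cH,\qquad C^{-1}\varphi\le\ft^\cH\preceq\varphi_0. \tag{2.4}
\]
This K\"ahler form is complete, since $\varphi$ is complete and $\pi$ is proper.
Every tangent vector of $Y$ has a lift $\zeta$ with $G=1$ and $V\perp P$, so the
trace of (2.2) gives
\[
|dd^c\log\det(G_{i\jb})|\le C\rho^\lambda\ft. \tag{2.5}
\]
We shall use the volume form $\Omega=\theta^r\wedge\varphi_0^n$. Since
$\ft^m=\binom mn(\theta^\cV)^r\wedge(\ft^\cH)^n$, we have
\[
C^{-1}\Omega\le\ft^m\preceq\Omega,\qquad
\int_Y\Omega=\int_X\varphi_0^n<\infty. \tag{2.6}
\]

A metric $g$ on $\det E$ has \emph{order} $\mu$ if
$|c_1(\det E,g)|\le C\rho^\mu\varphi$. The next lemma supplies one without
appeal to the Oka principle of \cite{CG}.

\head{(2.7) Lemma} \emph{The bundle $\det E$ has a metric of order $\lambda$.}

\pf Let $G_0$ be the square of any Hermitian norm on $E$, with associated form
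$\theta_0$. The fiber integral $\pi_*\theta^{r+1}$ is $r+1$ times the mean of
$\theta^\cH$ over the fibers, so $|\pi_*\theta^{r+1}|\le C\rho^\lambda\varphi$.
Likewise (2.1) gives $\pi_*\theta_0^{r+1}=-c_1(\det E,\det G_0)$, because the
Fubini--Study mean of $\langle Av,v\rangle/|v|^2$ is $\operatorname{tr}A/(r+1)$.
The function
\[
b=\pi_*\Big(\log(G/G_0)\sum_{j=0}^r\theta^j\wedge\theta_0^{r-j}\Big)
\]
satisfies $dd^cb=\pi_*(\theta^{r+1}-\theta_0^{r+1})$. Thus $g=e^b\det G_0$ has
Chern form $-\pi_*\theta^{r+1}$.\done

Now let $g$ be any metric of finite order on $\det E$. Following \cite{M}, give
$\cL$ the metric $\lt=\tilde h\cdot g/\det(G_{i\jb})$.

\head{(2.8) Definition} For $U\subset\Xb$ open, $\cO_\mu(E^*)(U)$ consists of
the holomorphic sections $\sigma$ of $E^*$ on $U\cap X$ such that every point of
$U$ has a neighbourhood $U'$ with
\[
\int_{\pi^{-1}(U'\cap X)}|\st|_{\lt}^2\,e^{-\kappa\rho^\mu}\,\ft^m<\infty
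\quad\text{for some }\kappa>0.
\]
Letting $\mu$ also depend on the point and the section defines $\cO_{\fo}(E^*)$.
Global sections of $\cO_\mu(E^*)$ are said to have \emph{order} $\mu$.
\medskip

Powers of $\rho$ are absorbed by increasing $\kappa$. So by (2.6) we may replace
$\ft^m$ with $\Omega$ in this definition, and by (1.1) multiplication by a
coordinate $z_j$ preserves the order of a section.

\section{The Vanishing Theorem}

Let $\mu\ge\lambda$ be such that $g$ has order $\mu$. A volume form is a metric
on $K_Y^{-1}$. Let $F_\kappa$ be the bundle $F=\cL\otimes K_Y^{-1}$ with the metric
$\lt\,\Omega\,e^{-\kappa\rho^\mu}$. A section $\st$ of $\cL$ is then an $F$-valued
$(m,0)$-form. Whatever the K\"ahler metric, its squared $L^2$ norm is a fixed
multiple of $\int|\st|^2_{\lt}\,e^{-\kappa\rho^\mu}\Omega$.

\head{(3.1) Lemma} \emph{We have $c_1(F_\kappa)\ge\ft$ for all large $\kappa$.}

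\pf Work in the chart $v=(1,w^1,\dots,w^r)$, where $\tilde h=1/G$. The Gram
determinant of $P,e_1,\dots,e_r$ equals $\det(G_{i\jb})$, and it also equals
$G\det\langle e_i^\perp,e_j^\perp\rangle_{1\le i,j\le r}$. By (2.1),
\[
\det\Big(\frac{\partial^2\log G}{\partial w^i\partial\bar w^j}\Big)
=\frac{\det(G_{i\jb})}{G^{r+1}} .
\]
So $\det(G_{i\jb})$ cancels from $\lt\,\Omega$, which is a constant times
$G^{-r-2}\,g$ times the density of $\varphi_0^n$. Therefore
\[
c_1(F_\kappa)=(r+2)\theta+c_1(\det E,g)+c_1(K_{\Xb}^{-1},\varphi_0^n)
+\kappa\,dd^c\rho^\mu .
\]
The third term is smooth on $\Xb$, hence at least $-C\varphi$. By (1.1) the sum
is at least $(r+2)\ft+(\kappa-C)\,dd^c\rho^\mu$.\done

\noindent\emph{Proof of Theorem 1:} For $U\subset\Xb$ open, let $\cA^q(U)$
consist of the measurable $F$-valued $(m,q)$-forms $u$ on $\pi^{-1}(U\cap X)$
with the following property: above some neighbourhood of each point of $U$, both
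$u$ and the distribution $\deb u$ are square integrable for $\ft$ and some
$F_\kappa$. Since $\varphi_0\le C\ft$, smooth functions on $\Xb$ have bounded
differential for $\ft$. They therefore act on $\cA^q$, and this sheaf is fine.
The kernel of $\deb$ on $\cA^0$ is $\cO_\mu(E^*)$. It suffices to show that
$(\cA^\bullet,\deb)$ is exact in degrees $q\ge1$, both on global sections and on
stalks.

By compactness of $\Xb$, a global section is square integrable for $F_\kappa$
once $\kappa$ is large. If it is closed, it is exact by (3.1) and (1.3).

A closed germ at $x\in\Xb$ is represented by a form $u$ on $Z=\pi^{-1}(B\cap X)$,
square integrable for $F_\kappa$ with $\kappa$ large, where $B=\{\|y\|<1\}$ is a
coordinate ball centered at $x$. Put
\[
\chi=-\log(1-\|y\|^2)\ge0,\qquad \omega=\ft+dd^c\chi,
\]
and multiply the metric of $F_\kappa$ by $e^{-\chi}$. The new Chern form is at
least $\omega$. The form $\omega$ is complete on $Z$, because $\ft$ is complete
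on $Y$ and $dd^c\chi$ is complete on $B$. By (1.4) the norm of $u$ has not
increased. So (1.3) gives a square integrable $u'$ with $\deb u'=u$. Above
$\{\|y\|<1/2\}$ the function $\chi$ is bounded and $\ft\le\omega\le C\ft$. Hence
$u'$ defines a germ of $\cA^{q-1}$ at $x$.

For $\cO_{\fo}(E^*)$, let $\mu$ vary along with $\kappa$ in the definition of
$\cA^q$. Each germ or global section is square integrable for a single large
$\mu$ and all large $\kappa$, and the same argument applies.\done

\section{An Immersion}

Theorem 2 does not involve $g$, so from now on we take $g$ as in (2.7) and use
(3.1) with $\mu=\lambda$.

\head{(4.1) Lemma} \emph{For each $v\in E_o$ there is a section $\sigma$ of $E^*$
of order $\lambda$ with $\sigma(v)\ne0$.}

\pf Let $x=p(v)$. Choose a smooth, compactly supported section $\eta$ of $E^*$,
holomorphic near $x$, with $\eta(v)\neq0$. For $0<\ep<1$ the function
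\[
\chi_\ep=(n+1)\log(\|z-z(x)\|^2+\ep^2)
\]
is smooth and plurisubharmonic, and it is bounded uniformly in $\ep$ on the
support of $\deb\eta$. Fix $\kappa$ as in (3.1) and apply (1.3) to $F_\kappa$ with
the extra weight $e^{-\chi_\ep}$. We get sections $u_\ep$ of $\cL$ with
\[
\deb u_\ep=\deb\tilde\eta,\qquad
\int_Y|u_\ep|^2_{\lt}\,e^{-\kappa\rho^\lambda-\chi_\ep}\,\Omega\le C,
\]
where $C$ is independent of $\ep$. The section $\st=\tilde\eta-u_\ep$ is
holomorphic, and it has order $\lambda$ because $e^{\chi_\ep}\preceq1$.

Take a polydisc centered at $[v]$, of radius $\ep$ in the $n$ base directions and
of fixed radius in the fiber directions. For small $\ep$ the section $u_\ep$ is
holomorphic there, and $e^{\chi_\ep}\le C\ep^{2n+2}$. The mean value inequality
gives $|u_\ep([v])|^2\le C\ep^{-2n}\ep^{2n+2}$. So $\sigma(v)\ne0$ when $\ep$ is
small.\done

Let $\Sigma$ be the space of holomorphic sections of $E^*$ with
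\[
\|\sigma\|^2=\int_Y|\st|^2_{\lt}\,e^{-\rho^{\lambda+1}}\Omega<\infty.
\]
Convergence in this norm implies locally uniform convergence with all
derivatives. Thus $\Sigma$ is a Hilbert space on which values and derivatives at
a point are continuous functionals. It contains every section of order $\lambda$.

\head{(4.2) Proposition} \emph{For every $N>2m$ there are
$\sigma_0,\dots,\sigma_N\in\Sigma$ such that the $\st_j$ have no common zero and
$f=(\st_0:\dots:\st_N)$ is an injective immersion.}

\pf Let $W$ be the disjoint union of the manifold of pairs $(v,w)$ of distinct
points of $E_o$ and the manifold of non-zero tangent vectors $\zeta\in T_vE_o$.
Both have dimension $2m+2$, and scalar multiplication in $E$ induces a free action
of $\C^*$ on $W$. Each $\sigma\in\Sigma$ defines a holomorphic function on $W$,
homogeneous of degree one:
\[
\hat\sigma(v,w)=\sigma(v)-\sigma(w),\qquad \hat\sigma(\zeta)=d\sigma(\zeta).
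\]

These functions have no common zero. If $p(v)=p(w)$, or if $\zeta$ is vertical,
apply (4.1) to $v-w$, or to $\zeta$ viewed as a vector of $E$. Otherwise take
$\sigma$ of order $\lambda$ with $\sigma(v)\neq0$. For a pair, multiply it by an
affine function of $z$ which vanishes at $p(w)$ but not at $p(v)$. For a tangent
vector, multiply it by one which vanishes at $p(v)$ and has non-zero derivative
along $p_*\zeta$.

Put $W_0=W$. Given a closed analytic set $W_j\subset W$, pick a point on each of
its countably many irreducible components. Vanishing of $\hat\sigma$ at one of
these points defines a closed hyperplane of $\Sigma$. By Baire's theorem some
$\sigma_j$ avoids all these hyperplanes. Put
$W_{j+1}=W_j\cap\{\hat\sigma_j=0\}$. The dimension drops at each step, so
$W_{2m+2}$ is discrete. Being $\C^*$-invariant, it is empty, and so is $W_{N+1}$.

This says that $S=(\sigma_0,\dots,\sigma_N):E_o\to\C^{N+1}$ is an injective
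immersion. It omits the origin, since $S(v)\ne S(2v)=2S(v)$. Being equivariant, it
descends to an injective immersion $f$ of the quotients by $\C^*$.\done

\section{Nevanlinna Theory on $\PP(E)$}

Put $Y[t]=\{\|\pp\|\le t\}\subset Y$ and $\Xi=\psi^{n-1}\wedge\ft^r$. As in
\cite[\S7]{M}, a holomorphic map $f:Y\to\PP^N$ has \emph{order} $\mu$ if its
characteristic function
\[
T_f(t)=\int_1^t\frac{dt'}{t'}\int_{Y[t']}f^*\omega_{FS}\wedge\Xi
\]
is $O(t^\mu)$, where $\omega_{FS}$ is the Fubini--Study form. The inner integral is
finite despite the singularity of $\psi$. Indeed, its integrand comes from a smooth
form on $Y\times\PP^{n-1}$, restricted to the graph of the meromorphic map
$[\pp]$, and analytic sets have locally finite volume.

\head{(5.1) Proposition} \emph{Let $\sigma_0,\dots,\sigma_N\in\Sigma$ be such that
the $\st_j$ have no common zero. Then $f=(\st_0:\dots:\st_N)$ satisfies
$T_f(t)=O(t^a)$, with $a$ independent of $N$ and of the sections.}

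\pf The function $u=\log\sum|\st_j|^2_{\lt}$ is smooth, and
$f^*\omega_{FS}=c_1(\cL,\lt)+dd^cu$. By (2.4), (2.5) and (2.7),
\[
c_1(\cL,\lt)=\theta+dd^c\log\det(G_{i\jb})+c_1(\det E,g)\preceq\ft .
\]
Where $\pp\neq0$, the form $\Xi$ is closed and positive, and
$dd^c\tau'\wedge\Xi=0$. So for $\beta\in C_c^\infty(\mathbb R)$ Stokes' theorem
gives
\[
\int_Y\beta(\tau')\,f^*\omega_{FS}\wedge\Xi=
\int_Y\big[\beta(\tau')\,c_1(\cL,\lt)+
u\,\beta''(\tau')\,d\tau'\wedge d^c\tau'\big]\wedge\Xi. \tag{5.2}
\]

Fix a smooth $\alpha:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on
$[1,\infty)$. Fix a smooth convex $\gamma$ with $\gamma(x)=1-x$ for $x\le0$ and
$\gamma(x)=0$ for $x\ge2$. For $R\ge1$ take $\beta(x)=\alpha(x)\gamma(x-R)$. Then
$\beta$ is supported in $[0,R+2]$, we have $0\le\beta\le R+1$, and $\beta\ge1$ on
$[1,R]$. Moreover $|\beta''|\le CR$ on $[0,1]$ and $0\le\beta''\le C$ on
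$[1,\infty)$.

The fixed compact set $\{0\le\tau'\le1\}$ contributes at most $CR$ to the right
side of (5.2). On $K=\{1\le\tau'\le R+2\}$ we have $\beta''\ge0$, so an upper bound
for $u$ is enough. As $x\le e^x$,
\[
u\le\rho^{\lambda+1}+e^{-\rho^{\lambda+1}}\sum|\st_j|^2_{\lt}.
\]
On $K$ we also have $\rho\le Ce^{aR}$, and the forms $c_1(\cL,\lt)\wedge\Xi$ and
$d\tau'\wedge d^c\tau'\wedge\Xi$ are at most $Ce^{aR}\Omega$, by (1.2), (2.4) and
(2.6). Hence
\[
\int_{1\le\tau'\le R}f^*\omega_{FS}\wedge\Xi\ \le\
CR+Ce^{aR}\Big(\int_Y\Omega+\sum\|\sigma_j\|^2\Big)\ =\ O(e^{aR}).
\]
The region $\{\tau'\le1\}$ adds a constant. With $R=2\log t$ we get
$\int_{Y[t]}f^*\omega_{FS}\wedge\Xi=O(t^a)$, and so $T_f(t)=O(t^a)$.\done

\noindent\emph{Proof of Theorem 2:} Take $f$ from (4.2). It is defined by sections
of $\cL$ without common zero, so $f^*\cO_{\PP^N}(1)\simeq\cL$. By (5.1) it has
order $\mu=\max(a,\lambda)$, which does not depend on $N$.\done

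\noindent{\bf (5.3) Remark:} Of the hypothesis (2.2), Theorem 1 used only (2.3).
Theorem 2 also used (2.5), but only after multiplication by $\Xi$, which
annihilates the mixed horizontal--vertical part of a $(1,1)$-form. So both proofs
remain valid under the three estimates (5.6), (5.9), (5.10) of \cite{M}, which are
offered there as an alternative definition of finite order.

The normalization $G=1$ in (2.2) is needed to admit metrics that are not Hermitian.
For vertical $V$, the curvature $\nabla^2_{V,\bar V}$ at $tv$ is $|t|^{-2}$ times
its value at $v$. A bound on all of $E_o$ therefore makes it vanish. Then, for
$e\in E_x$, the function $\sum G_{i\jb}\,e^i\bar e^j$ is plurisubharmonic on
$\PP(E_x)$, hence constant, and $G$ is Hermitian.

\section*{List of Notations}

\begin{tabular}{rl}
$\rho$, $\varphi$ & exhaustion and complete K\"ahler form of $X$\\
$\varphi_0$ & K\"ahler form of $\Xb$\\
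$\tau'$, $\psi$ & $\log\|\pp\|^2$ and $dd^c\tau'$\\
$A\preceq B$ & $A\le C\rho^aB$\\
$Y$, $m$ & $\PP(E)$ and its dimension $n+r$\\
$G$, $\theta$ & squared Finsler metric and induced Chern form of $\cL$\\
$\ft$, $\Omega$ & K\"ahler form and volume form on $Y$, cf.\ (2.4), (2.6)\\
$\lt$ & the metric $\tilde h\cdot g/\det(G_{i\jb})$ on $\cL$\\
$F_\kappa$ & $\cL\otimes K_Y^{-1}$ with the metric $\lt\,\Omega\,e^{-\kappa\rho^\mu}$\\
$\Sigma$ & Hilbert space of sections, cf.\ \S4\\
$\Xi$ & $\psi^{n-1}\wedge\ft^r$
\end{tabular}

\end{document}
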